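# Unbounded Branches and Closed Loops in Incompressible Nonlinear Elasticity

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the branch of classical injective solutions that emanates from the reference configuration in parametrized displacement problems of incompressible elasticity. Healey showed that this branch is unbounded in a Hölder norm if the body is star-shaped and the stored energy is minimized exactly at the rotations. We reach a stronger conclusion with only non-strict quasiconvexity at the identity in place of the second hypothesis: either the load parameter is unbounded, or the strain is unbounded, or the strain oscillates by a fixed amount on arbitrarily small balls. We then show that star-shapedness cannot be omitted. For a spherical shell, a polyconvex material and a smooth live load satisfying all of Healey's other hypotheses, the branch is a closed curve. Finally, even on a ball, solutions need not exist for every load.

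## 1. Introduction

Our starting point is the work of Healey [5], which carries the global continuation results of [7] over to incompressible bodies. For a strongly elliptic material under live body forces and affine boundary placements, Theorem 4.1 of [5] gives an alternative in the manner of Rabinowitz [17]: the solution branch through the reference configuration is unbounded, or it returns to zero load. The main result, Theorem 5.1 of [5], excludes the second possibility by means of the uniqueness theorem of Knops and Stuart [11]. It assumes that the domain is star-shaped and that the stored energy attains its minimum precisely on $SO(3)$. Unboundedness refers to the $C^{2,\alpha}$ norm of the displacement, the $C^{1,\alpha}$ norm of the pressure, and the load parameter.

We improve that theorem in two respects. First, the condition on the minimum is replaced by non-strict quasiconvexity at the identity. Every polyconvex energy qualifies, regardless of residual stress or of further wells. We do not prove uniqueness at zero load in this generality. We show instead that any second unloaded solution lies on an unbounded continuum. Second, we identify what becomes unbounded. If the load parameter stays bounded, then the Cauchy–Green strain either blows up or has mean oscillation bounded below on balls shrinking to a point. For compressible bodies and for shells, unboundedness was known to hold in $C^2$, cf. [7], [6]. Mean oscillation of the strain appears in the uniqueness theory of [9], [21].

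One would like to have the same conclusion on every domain. The known uniqueness theorems, cf. [11], [18], [20], do not give this. The known examples of non-uniqueness on annuli, cf. [8], [14], [16], [19], do not refute it: they are distinguished by homotopy class, which is constant along a branch. We prove that the statement is false. On a spherical shell, an explicit equilibrium in which the inner sphere has made two full turns is isotopic to the identity. We construct a material and a loading for which the branch passes through this equilibrium and closes up. To our knowledge this is the first example of a bounded branch in this class of problems.

The paper is organized as follows. Section 2 sets up the problem, and Section 3 gives the a-priori estimates. In Section 4 we prove a continuation theorem valid on any domain. Section 5 contains the improved theorem for star-shaped domains, together with an example having no solutions at large loads. Sections 6 and 7 construct the closed branch, and Section 8 records what remains open. Two lemmas on quadratic forms are proved in the Appendix.

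*Notation*

We write $GL^+$ and $U$ for the $3\times3$ matrices with positive and unit determinant, respectively, and $A\cdot B=\operatorname{tr}(AB^T)$. The standard basis is $e_1,e_2,e_3$, and $[\,\cdot\,]_\alpha$ is the Hölder seminorm, with $0<\alpha<1$ fixed. A quadratic form and its symmetric bilinear form are denoted by the same letter. The *index* of a quadratic form is its number of negative directions.

## 2. Formulation

Let $\Omega\subset\mathbb R^3$ be a bounded domain with $C^3$ boundary and outward unit normal $n$. As in [5], the stored energy, body force and boundary placement satisfy
$$
W\in C^4(GL^+),\quad b\in C^3(\mathbb R\times\mathbb R^{3\times3}\times\mathbb R^3\times\bar\Omega,\mathbb R^3),\quad A\in C^1(\mathbb R,U),\quad b(0,\cdot)\equiv0,\quad A(0)=I. \tag{2.1}
$$
We assume strong ellipticity:
$$
(a\otimes m)\cdot W_{FF}(F)[a\otimes m]>0\quad\text{for } F\in U,\ a,m\ne0,\ a\cdot(\operatorname{Cof}F)m=0. \tag{2.2}
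$$
In contrast to [5], we require no uniform constant in (2.2), and $W_F(I)$ need not vanish.

Put $f=A(\lambda)x+u$, $F=\nabla f$ and $C=F^TF$. The field equations are
$$
\operatorname{div}W_F(F)-(\operatorname{Cof}F)\nabla p+b(\lambda,\nabla u,u,x)=0,\quad \det F=1\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{2.3}
$$
Let $X$ be the space of pairs $w=(u,p)\in C^{2,\alpha}\times C^{1,\alpha}$ with $u|_{\partial\Omega}=0$ and $\int_\Omega p=0$. Let $Y$ be the space of pairs in $C^\alpha\times C^{1,\alpha}$ whose second member has mean zero. Then (2.3) reads $G(\lambda,w)=0$, where $G$ is a $C^1$ map into $Y$, defined on the open subset of $\mathbb R\times X$ where $\det F>0$ on $\bar\Omega$. We denote the solution set by $\mathcal S$. For every solution, $f$ is a diffeomorphism of $\bar\Omega$ onto $A(\lambda)\bar\Omega$, cf. [3, §5.5].

We use two facts from [5, Sections 3 and 4].

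First, let $F\in C^{1,\alpha}(\bar\Omega,U)$. By (2.2), the operator
$$
(h,q)\mapsto\big(W_{FF}(F)\nabla^2h-(\operatorname{Cof}F)\nabla q,\ \operatorname{Cof}F\cdot\nabla h\big) \tag{2.4}
$$
with Dirichlet conditions on $h$ is elliptic and satisfies the complementing condition. Hence the Schauder estimates of [1] hold, both locally and globally. The global estimate bounds $\|(h,q)\|_X$ by the $C^\alpha\times C^{1,\alpha}$ norm of (2.4) plus $\|(h,q)\|_\infty$.

Second, $D_wG(0,0)$ is an isomorphism. In particular, $\mathcal S$ is a curve parametrized by $\lambda$ near $(0,0)$.

## 3. A-Priori Estimates

**Lemma 3.1.** *Closed bounded subsets of $\mathcal S$ are compact. Moreover, $D_wG$ is Fredholm of index zero near any connected subset of $\mathbb R\times X$ that contains $(0,0)$ and on which $\det F\equiv1$.*

**Proof.** A bounded sequence of solutions has a subsequence converging in $\mathbb R\times C^2\times C^1$ to a solution $(\lambda,u,p)\in\mathbb R\times X$. Apply the operator (2.4), with the limiting coefficient $F$, to $(u_j-u,p_j-p)$. By (2.3), the first component tends to zero in $C^\alpha$. Since $\det F_j=\det F$,
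$$
\|\operatorname{Cof}F\cdot(F_j-F)\|_{1,\alpha}\le c\,\|F_j-F\|_{\alpha}\|F_j-F\|_{1,\alpha}\to0.
$$
The Schauder estimate now gives convergence in $X$.

Wherever $\det F\equiv1$, the same estimate shows that $D_wG$ has finite-dimensional kernel and closed range. This property is open, and the Fredholm index is locally constant, cf. [10]. The index is zero at $(0,0)$. □

For $x\in\bar\Omega$, let $\operatorname{osc}(C;x,\varrho)$ be the average of $|C-\bar C|$ over $\Omega\cap B(x,\varrho)$, where $\bar C$ is the average of $C$ over that set.

**Lemma 3.2.** *For each $M$ there are positive constants $c,\sigma,\varepsilon_0$ with the following property. Let $(\lambda,w)\in\mathcal S$ satisfy $|\lambda|\le M$ and $\|F\|_\infty\le M$, and put $N=1+\|\nabla^2u\|_\infty$. Then*
$$
\|w\|_X\le cN^{1+\alpha}. \tag{3.1}
$$
*If $N\ge2$, then $\operatorname{osc}(C;x_0,\sigma/N)\ge\varepsilon_0$ for some $x_0\in\bar\Omega$.*

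**Proof.** Constants $c$ depend only on $M$ and the data. We have $|u|\le c$, and (2.3) gives $|\nabla p|\le cN$. Put $\Lambda=[\nabla^2u]_\alpha+[\nabla p]_\alpha$ and $\varrho=\theta/N$, where $\theta\in(0,1)$ is small.

Fix $x_0\in\bar\Omega$ and let $F_0=F(x_0)$. Freezing the coefficients, we write
$$
W_{FF}(F_0)\nabla^2u-(\operatorname{Cof}F_0)\nabla p=g_1,\qquad \operatorname{Cof}F_0\cdot\nabla u=g_2,
$$
where
$$
g_1=(W_{FF}(F_0)-W_{FF}(F))\nabla^2u+(\operatorname{Cof}F-\operatorname{Cof}F_0)\nabla p-b,\qquad \partial_ig_2=(\operatorname{Cof}F_0-\operatorname{Cof}F)\cdot\partial_iF.
$$
On $\Omega\cap B(x_0,2\varrho)$ we have $|F-F_0|\le c\theta$ and $[F]_\alpha\le c\theta\varrho^{-\alpha}$. Therefore, on this set,
$$
|g_1|+|\nabla g_2|\le cN,\qquad [g_1]_\alpha+[\nabla g_2]_\alpha\le c(\theta\Lambda+N\varrho^{-\alpha}),
$$
$$
|g_2|+|p-p(x_0)|+\varrho^{-1}|u-u(x_0)|\le c.
$$
Apply the local Schauder estimate, rescaled by $\varrho$, to $(u-u(x_0),\,p-p(x_0))$. Its constant is uniform, because $F_0$ ranges over a compact subset of $U$ and the rescaled boundaries are uniformly $C^3$. We find that the seminorms of $\nabla^2u$ and $\nabla p$ on $\Omega\cap B(x_0,\varrho)$ are at most $c(\theta\Lambda+\varrho^{-1-\alpha})$.

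Pairs of points at distance at least $\varrho$ contribute at most $cN\varrho^{-\alpha}$ to $\Lambda$. Thus $\Lambda\le c\theta\Lambda+c\varrho^{-1-\alpha}$. Fixing $\theta$ small gives (3.1).

Next, the identity
$$
2\,\partial_j\partial_kf\cdot\partial_lf=\partial_jC_{kl}+\partial_kC_{jl}-\partial_lC_{jk}
$$
shows that $|\nabla^2u|\le c|\nabla C|$. If $N\ge2$, there is therefore a point $x_0$ with $|\nabla C(x_0)|\ge N/c$. By (3.1), $[\nabla C]_\alpha\le cN^{1+\alpha}$. So on $\Omega\cap B(x_0,\sigma/N)$, the field $C$ differs from its affine Taylor polynomial by at most $c\sigma^{1+\alpha}$. The mean oscillation of that polynomial is at least $\sigma/c$. Choose $\sigma$ small. □

## 4. Global Continuation

Let $\Sigma$ be the connected component of $(0,0)$ in $\mathcal S$, and let $\Sigma^\pm$ be its component in $\mathcal S\cap\{\pm\lambda\ge0\}$.

**Theorem 4.1.** *Assume* (2.1) *and* (2.2). *Each of $\Sigma^+$ and $\Sigma^-$ either contains a point $(0,w)$ with $w\neq0$ or is unbounded. Any unbounded subset of $\mathcal S$ contains a sequence $(\lambda_j,w_j)$, with strains $C_j$, for which one of the following holds:*

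(a) $|\lambda_j|\to\infty$;

(b) *$\lambda_j$ is bounded and $\|C_j\|_\infty\to\infty$;*

(c) *$\lambda_j$ and $\|C_j\|_\infty$ are bounded, and $\inf_j\operatorname{osc}(C_j;x_j,\varrho_j)>0$ for some $x_j\in\bar\Omega$ and $\varrho_j\to0$.*

The first assertion is essentially Theorem 4.1 of [5]. We include a proof that uses the Fredholm property only near $\mathcal S$, since (2.2) gives no information away from $U$.

**Proof.** The second assertion follows from Lemma 3.2.

For the first, suppose that $\Sigma^+$ is bounded, hence compact, and that it meets $\lambda=0$ only at $(0,0)$. By Lemma 3.1 and Whyburn's lemma [23], $\Sigma^+$ has an open neighborhood $\mathcal U$ in $[0,\infty)\times X$ such that:

- $D_wG$ is Fredholm of index zero on $\mathcal U$;
- $\mathcal S\cap\mathcal U$ is compact and meets $\lambda=0$ only at $(0,0)$.

After shrinking $\mathcal U$ around $\mathcal S\cap\mathcal U$, we can choose a finite-dimensional subspace $Y_0\subset Y$ with $Y_0+\operatorname{Range}D_wG=Y$ on $\mathcal U$. Then $\mathcal M=G^{-1}(Y_0)\cap\mathcal U$ is a $C^1$ manifold of dimension $\dim Y_0+1$, with boundary at $\lambda=0$. The map $G:\mathcal M\to Y_0$ has a compact zero set. Its restriction to $\partial\mathcal M$ has exactly one zero, which is nondegenerate.

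Give $\mathcal M$ a compatible smooth structure, approximate $G$ in $C^1$ near its zero set, and apply Sard's theorem. We obtain a compact one-dimensional manifold with exactly one boundary point, which is impossible, cf. [12]. The argument for $\Sigma^-$ is the same. □

## 5. Unbounded Solution Branches

We now assume that $W$ is quasiconvex at the identity, i.e.,
$$
\int_{\mathbb R^3}\big(W(I+\nabla v)-W(I)\big)\,dx\ge0 \tag{5.1}
$$
for all compactly supported Lipschitz $v$ with $\det(I+\nabla v)=1$ a.e. We also assume that
$$
x\cdot n\ge0\quad\text{on }\partial\Omega. \tag{5.2}
$$

**Theorem 5.1.** *Assume* (2.1), (2.2), (5.1) *and* (5.2). *Then $\Sigma^+$ and $\Sigma^-$ are both unbounded, and each contains a sequence satisfying* (a), (b) *or* (c) *of Theorem* 4.1. *If equality in* (5.1) *holds only for $v=0$, then $\Sigma^\pm$ meet $\lambda=0$ only at $(0,0)$.*

The hypotheses of [5, Theorem 5.1] imply all of these, including strictness in (5.1).

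**Proof.** *Step 1.* We recall the identity of [11]. Let $(0,u,p)\in\mathcal S$ and put $S=W_F(F)-p\operatorname{Cof}F$. Since $\operatorname{div}S=0$ and $S\cdot\partial_iF=\partial_i(W(F))$,
$$
\operatorname{div}\big(W(F)x+S^T(f-Fx)\big)=3W(F).
$$
On $\partial\Omega$ we have $F=I+a\otimes n$ with $a\cdot n=0$. Hence $f-Fx=-(x\cdot n)a$ and $(\operatorname{Cof}F)n=n$ there. Integration gives
$$
3\int_\Omega\big(W(F)-W(I)\big)\,dx=-\int_{\partial\Omega}(x\cdot n)\int_0^1s\,(a\otimes n)\cdot W_{FF}(I+sa\otimes n)[a\otimes n]\,ds\,dS\le0. \tag{5.3}
$$
Extend $u$ by zero. Then (5.3) shows that $v=u$ gives equality in (5.1). This proves the last assertion of the theorem.

*Step 2.* We show that the extension is a classical solution. Let $\xi\in C_c^\infty(\mathbb R^3,\mathbb R^3)$ be divergence-free. Composing $f$ with the flow of $\xi$ produces competitors in (5.1), so the first variation vanishes. Subtracting the constant $W_F(I)$ and integrating by parts in $\Omega$, we get
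$$
\int_{\partial\Omega}t\cdot\xi\,dS=0,\qquad t:=\big(W_F(F)-W_F(I)\big)n-pn.
$$
Thus the measure $t\,dS$ is the gradient of a function that is locally constant off $\partial\Omega$. The exterior of $\Omega$ is connected, because a bounded component $E$ of it would satisfy $3|E|=-\int_{\partial E}x\cdot n\,dS\le0$. Therefore $t$ is a constant multiple of $n$. It follows that
$$
0=a\cdot t=\int_0^1(a\otimes n)\cdot W_{FF}(I+sa\otimes n)[a\otimes n]\,ds.
$$
By (2.2), $a=0$. Consequently $p$ equals a constant $p_0$ on $\partial\Omega$.

Now $\nabla^2u=d\otimes n\otimes n$ on $\partial\Omega$ for some vector $d$. Differentiating the constraint gives $d\cdot n=0$, and the equilibrium equation reads
$$
W_{FF}(I)[d\otimes n]n=(\partial_np)\,n.
$$
By (2.2), $d=0$ and $\partial_np=0$. Hence $(u,p-p_0)$, extended by zero, is a $C^{2,\alpha}\times C^{1,\alpha}$ solution of the unloaded equations on $\mathbb R^3$.

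*Step 3.* By (5.2), $\bar\Omega$ is invariant under the forward flow of the vector field $-x$. So $\epsilon\bar\Omega\subset\bar\Omega$ for $0<\epsilon\le1$. Put $u_\epsilon(x)=\epsilon u(x/\epsilon)$, and let $p_\epsilon$ be $(p-p_0)(x/\epsilon)$ minus its mean over $\Omega$. Then $(0,u_\epsilon,p_\epsilon)\in\mathcal S$.

This family is continuous in $C^2\times C^1$ and locally bounded in $X$. By Lemma 3.1 it is continuous in $X$. If $u\ne0$, then $\|\nabla^2u_\epsilon\|_\infty=\epsilon^{-1}\|\nabla^2u\|_\infty\to\infty$ as $\epsilon\to0$. So every nontrivial unloaded solution lies on an unbounded curve of unloaded solutions. The result now follows from Theorem 4.1. □

Alternative (a) cannot be guaranteed, even in the most favorable geometry.

**Proposition 5.2.** *Let $\Omega$ be the unit ball, $W=\frac12|F|^2-\det F-\frac12$ (neo-Hookean), $A\equiv I$, and $b=\lambda|F|^6\,e_3\times f$. Then* (2.3) *has no solution for large $|\lambda|$. Hence* (b) *or* (c) *occurs on each of $\Sigma^\pm$.*

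**Proof.** Test (2.3) with $\xi\circ f$, where $\xi(y)=(1-|y|^2)\,e_3\times y$. Put
$$
\varpi(y)=(1-|y|^2)|e_3\times y|^2,\qquad J=\int_\Omega|F|^6\varpi(f)\,dx.
$$
Since $\xi$ is divergence-free, $f$ preserves volume, and $\varpi^{-1/2}$ is integrable, Hölder's inequality gives
$$
|\lambda|J\le c\int_\Omega|F|^2dx\le cJ^{1/3}.
$$
But $|F|^2\ge3$ on $U$, so $J\ge27\int_\Omega\varpi>0$. Thus $|\lambda|$ is bounded. □

## 6. Twisted Equilibria of a Spherical Shell

We now show that (5.2) cannot be removed, either from Theorem 5.1 or from its counterpart in [5].

**Theorem 6.1.** *Let $\Omega=\{1<|x|<2\}$ and $A\equiv I$. There are $C^\infty$ functions $W$ and $b$, with $b(0,\cdot)\equiv0$, such that:*

(i) *$W$ is objective and polyconvex, $W_F(I)=0$, and $W(F)>W(I)=0$ for $F\in U\setminus SO(3)$;*

(ii) *the left side of* (2.2) *is at least $\frac12|a|^2|m|^2$;*

(iii) *$\Sigma$ is a simple closed curve. In particular, it is compact.*

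In this section we construct the material and study a second unloaded equilibrium. The load is constructed in Section 7.

We use spherical coordinates $(r,\varphi,\theta)$, with polar angle $\varphi$, and put $\rho=r\sin\varphi$. Let $R(\psi)$ denote the rotation about $e_3$ through the angle $\psi$. Define
$$
\tau(r)=\tfrac87(1-r^{-3}),\qquad \psi=4\pi\tau,\qquad \omega=\psi',\qquad f_0(x)=R(\psi(r))x.
$$
Note that $\tau''+4\tau'/r=0$.

A *twist* is a map $f=Q(r)x$, where $Q:[1,2]\to SO(3)$ is smooth and $Q(1)=Q(2)=I$. The connection between such maps and geodesics on the rotation group is exploited in [19]. The gradient
$$
\nabla f=Q\,(I+Q^TQ'x\otimes e_r)
$$
is a rotated simple shear. Hence $\det\nabla f=1$ and $D_1(\nabla f)=0$. In addition $D_2(\nabla f_0)=0$. Here
$$
D_1(F)=|F|^2-|\operatorname{Cof}F|^2,\qquad D_2(F)=|(\operatorname{Cof}F)e_3|^2-1.
$$

We start from the Mooney–Rivlin energy with equal coefficients and modify it twice:
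$$
W_0=\tfrac12\Big(|F|^2+\frac{|\operatorname{Cof}F|^2}{\det F}\Big)-\tfrac32(\det F+1),
$$
$$
W_1=W_0+\zeta(|F|^2)\,k(D_1),\qquad W=W_1+\tfrac\delta2\,\Theta(C)D_2^2. \tag{6.1}
$$
The ingredients are as follows.

- The function $\zeta\in C_c^\infty(\mathbb R)$ is nonnegative and equals $1$ near the range of $|\nabla f_0|^2$.
- The function $k\ge0$ is smooth and convex, $k(t)=Kt^2/2$ near $t=0$, and $|k'|\le\epsilon$. Such a $k$ exists for every $K,\epsilon>0$.
- The function $\Theta$ is smooth and compactly supported in the positive-definite matrices.

The constant $K$, the function $\Theta$ and the small number $\delta>0$ are chosen below. Adapting an integrand to a prescribed solution is a familiar device in regularity theory, cf. [22].

The Hessian of $\zeta k(D_1)$ equals $\zeta k''\,\nabla D_1\otimes\nabla D_1+O(\epsilon)$, uniformly in $K$. Fix $\epsilon$ small. Then $W_1-\frac14|F|^2$ is polyconvex, and so is $W-\frac14|F|^2$ for small $\delta$. On $U$ we have $W_1\ge W_0\ge\frac12\operatorname{dist}^2(F,SO(3))$, while $|\Theta|D_2^2\le c\operatorname{dist}^2(F,SO(3))$. Thus (i) and (ii) hold for small $\delta$. Note that $W_1$ is isotropic.

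**Lemma 6.2.** *Let $f=Q(r)x$ be a twist. On any interval where $Q=\exp(\tau Z)\bar Q$, with $Z$ skew and $Z,\bar Q$ constant, we have $\operatorname{div}W_{1,F}(\nabla f)=0$. In particular, $f_0$ is an unloaded equilibrium with $p=0$ for each of $W_0$, $W_1$ and $W$.*

**Proof.** The terms added to $W_0$ vanish to first order on the gradients in question, so it suffices to treat $W_0$. For a diffeomorphism $f$ of $\bar\Omega$ with inverse $g$,
$$
\int_\Omega W_0(\nabla f)=\tfrac12\int_\Omega|\nabla f|^2+\tfrac12\int_\Omega|\nabla g|^2-3|\Omega|.
$$
Taking the first variation at a volume-preserving $f$ gives
$$
\operatorname{div}W_{0,F}(\nabla f)=\mathcal F\circ f,\qquad \mathcal F:=(\Delta f)\circ g-(\nabla g)^T\Delta g. \tag{6.2}
$$
For the given $Q$ we have $g(y)=Q^Ty$, and
$$
(\Delta f)\circ g=\tau'^2Z^2y,\qquad \Delta g=\tau'^2Q^TZ^2y,\qquad \nabla g=Q^T(I-\tau'Zy\otimes e_r).
$$
Since $Zy\cdot Z^2y=0$, we obtain $\mathcal F=0$. □

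A similar cancellation is known for rotational flows of second-order fluids.

Let $\mathcal H=\{V\in H^1_0(\Omega,\mathbb R^3):\operatorname{div}V=0\}$. At a twist $f$ we identify $V\in\mathcal H$ with the variation $h=V\circ f$. The second variation of $W_0$ at $f_0$ is
$$
\mathcal Q_0(V)=\int_\Omega\nabla h\cdot W_{0,FF}(\nabla f_0)[\nabla h]\,dx.
$$

We also need the variations of $D_1$ and $D_2$ at $f_0$. For $B=\nabla f_0\nabla f_0^T$ we have $B+B^{-1}=(2+\omega^2\rho^2)I-\omega^2\rho^2e_\varphi\otimes e_\varphi$, and $\nabla f_0^Te_3=e_3$. Hence these variations are
$$
\ell_1(V)=2(B+B^{-1})\cdot\nabla V=-2\omega^2\rho^2\,e_\varphi\cdot(\nabla V)e_\varphi,\qquad \ell_2(V)=-2\,\partial_3V_3.
$$
The second variations of $W_1$ and $W$ at $f_0$ are therefore $\mathcal Q$ and $\mathcal Q+\delta H$, where
$$
\mathcal Q=\mathcal Q_0+K\int_\Omega\ell_1^2\,dy,\qquad H=\int_\Omega\Theta(C)\,(\ell_2\circ f_0)^2\,dx. \tag{6.3}
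$$
The forms $\mathcal Q_0$ and $\mathcal Q$ satisfy Gårding's inequality and are invariant under rotations about $e_3$.

Let $\mathcal K$ be the kernel of $\mathcal Q$; it is finite-dimensional. Together with a pressure, each element of $\mathcal K$ solves an elliptic system of Stokes type with analytic coefficients. It is therefore real analytic in $\Omega$, cf. [4], [13].

By the isotropy of $W_1$, tilting the axis of $f_0$ produces further equilibria. So $\mathcal K$ contains the fields $(e-R(\psi)e)\times y$ with $e\perp e_3$, and $\dim\mathcal K\ge2$. We put
$$
\Phi(y)=\big(e_2-R(\psi)e_2\big)\times y.
$$

**Lemma 6.3.** *For $K$ sufficiently large:*

(i) *$\mathcal Q$ is positive definite on the axisymmetric fields in $\mathcal H$;*

(ii) *$\ell_1$ vanishes on $\mathcal K$, and hence $\mathcal K\subset\ker\mathcal Q_0$.*

**Proof.** (i) Suppose not. Normalize in $L^2$ and let $K\to\infty$. By Gårding's inequality and Rellich's theorem, there is an axisymmetric $V\ne0$ with $\ell_1(V)=0$ and $\mathcal Q_0(V)\le0$. The conditions $\ell_1(V)=0$ and $\operatorname{div}V=0$ give
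$$
V_r=-\partial_\varphi V_\varphi,\qquad \partial_r(rV_r)=-V_\varphi\cot\varphi.
$$
Multiply the second equation by $rV_r\sin\varphi$ and integrate. We find
$$
0=\iint r\cos\varphi\,V_\varphi\,\partial_\varphi V_\varphi\,d\varphi\,dr=\tfrac12\iint r\sin\varphi\,V_\varphi^2\,d\varphi\,dr.
$$
There are no boundary terms at the poles, since $V_\varphi/\rho\in L^2(\Omega)$. Thus $V_\varphi=V_r=0$, and $V=\vartheta\,e_3\times y$ with $\vartheta$ axisymmetric.

For smooth $\vartheta$, the map $R(\psi+t\vartheta)x$ has energy density $W_0=\rho^2|\nabla(\psi+t\vartheta)|^2$. Differentiating twice in $t$, and using density, we get $\mathcal Q_0(V)=2\int_\Omega\rho^2|\nabla\vartheta|^2>0$. This is a contradiction.

(ii) The index of $\mathcal Q$ is finite and nonincreasing in $K$, so it is constant for $K\ge K_0$, say. Let $K>K_0$, and suppose that $V\in\mathcal K$ has $\ell_1(V)\neq0$. Then $\mathcal Q_0+K_0\int\ell_1^2$ is negative definite on the span of $V$ and a maximal negative subspace of $\mathcal Q$. This contradicts the constancy of the index. □

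We fix such a $K$.

**Lemma 6.4.** *Let $V\in\mathcal K$.*

(i) *If $\ell_2(V)=0$, then $V=0$.*

(ii) *If $V$ is pointwise parallel to $\Phi$ on an open set, then $V\in\mathbb R\Phi$.*

**Proof.** (i) The boundary condition gives $V_3=0$. We identify horizontal vectors with complex numbers and put $\eta=y_1+iy_2$.

The condition $\ell_1(V)=0$ now says that the cylindrical component $V_\rho$ is independent of $\varphi$. Hence $V_\rho=\operatorname{Re}(\bar ae^{i\theta})$, where $a(r)=V(re_3)$. The field
$$
V^a=a-\frac{i\eta}r\operatorname{Im}(\bar a'\eta)=a+\frac{a'\rho^2-\bar a'\eta^2}{2r}
$$
is divergence-free and has the same $\rho$-component as $V$. So $V-V^a$ is azimuthal and divergence-free, and therefore axisymmetric. The average of $V^a$ over rotations about $e_3$ is zero. Thus $V-V^a$ is the corresponding average of $V$. It lies in $\mathcal K$, and so it vanishes by Lemma 6.3(i). We conclude that $V=V^a$, with $a=a'=0$ at $r=1,2$.

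Since $V\in\ker\mathcal Q_0$, the linearization of $\mathcal F$ in the direction $V$ is curl-free. With $g=f_0^{-1}$, $h=V\circ f_0$ and $v=(\nabla g)V$, this linearization is
$$
\dot{\mathcal F}=(\Delta h)\circ g+(V\cdot\nabla)(\omega^2\eta)+(\nabla g)^T\Delta v+(\nabla v)^T\Delta g.
$$
Here $\Delta g=-\omega^2e^{-i\psi}\eta$, and
$$
v=e^{-i\psi}\big(a+T\rho^2-\bar T\eta^2\big),\qquad T=\frac{a'-i\omega a}{2r}.
$$
Using $\omega'=-4\omega/r$, we find on the positive $y_3$-axis that
$$
(\Delta h)\circ g=a''+\frac4ra',\qquad e^{i\psi}\Delta v=z:=a''+\Big(\frac4r-2i\omega\Big)a'-\omega^2a.
$$
The horizontal part of $\dot{\mathcal F}$ on the axis is therefore
$$
a''+\frac4ra'+\omega^2a+z=2a''+\Big(\frac8r-2i\omega\Big)a'.
$$
Its vertical part is $\partial_3g\cdot\Delta v+\partial_3v\cdot\Delta g=\operatorname{Re}(\bar\beta\eta)+O(\rho^2)$, where
$$
\beta=i\omega z-\omega^2(a'-i\omega a)=i\omega a''+\Big(\frac{4i\omega}r+\omega^2\Big)a'.
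$$
The curl vanishes, so the $r$-derivative of the horizontal part equals $\beta$. That is,
$$
2a'''+\Big(\frac8r-3i\omega\Big)a''-\Big(\frac8{r^2}-\frac{4i\omega}r+\omega^2\Big)a'=0. \tag{6.4}
$$
One solution is $a'=\omega e^{i\psi}$. By reduction of order, the solutions with $a'(1)=0$ are the multiples of
$$
a'=\omega e^{i\psi}\int_1^rs^4e^{-i\psi(s)/2}\,ds.
$$
At $r=2$, the imaginary part of this integral is a nonzero multiple of $\int_0^{4\pi}r(\psi)^8\sin(\psi/2)\,d\psi$. The latter is negative, because $r(\psi)$ is strictly increasing. So $a'(2)=0$ forces $a'\equiv0$, and $V=0$.

(ii) On a smaller open set we have $V=\mu\Phi$, with $\Phi\cdot e_\varphi\neq0$ and $\Phi\cdot e_\theta\ne0$. The conditions $\ell_1(V)=\ell_1(\Phi)=0$ and $\operatorname{div}V=0$ give $e_\varphi\cdot\nabla\mu=\Phi\cdot\nabla\mu=0$. Since $\Phi$ is tangent to the spheres, $\mu$ depends only on $r$. By analyticity, $V=\sigma(r)\times y$ throughout $\Omega$, for some vector function $\sigma$.

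The $W_0$-energy of a twist is a constant multiple of $\int_0^1|dQ/d\tau|^2d\tau$. Hence $\sigma$ is a Jacobi field along the geodesic $\tau\mapsto R(4\pi\tau)$, and it vanishes at both ends. These Jacobi fields are $e-R(\psi)e$ with $e\perp e_3$. Since $V$ is parallel to $\Phi$, we have $e\in\mathbb Re_2$. □

**Lemma 6.5.** *The function $\Theta$ can be chosen so that $H$ is nondegenerate with index one on $\mathcal K$.*

**Proof.** We apply Lemma A.1(i) to the space of forms $H$ obtained by varying $\Theta$. By Lemma 6.4(i), this space contains a form that is positive definite on $\mathcal K$.

The strain of $f_0$ satisfies $\operatorname{tr}C-3=\omega^2\rho^2$ and $C_{33}-1=\omega^2\rho^2\cos^2\varphi$. The horizontal part of $Ce_3$ is
$$
\cos\varphi\,\big(i\omega+\omega^2\rho^2/r\big)(x_1+ix_2).
$$
Since $r\omega$ is strictly monotone, these formulas show that if $x$ lies off the axis and off the equatorial plane, then $C(x')=C(x)$ exactly when $x'=\pm x$. So every continuous even function, compactly supported away from those two sets, is a uniform limit of functions $\Theta(C(x))$.

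Suppose that all the forms $H$ are scalar on a plane with orthonormal basis $V_1,V_2$. Then the analytic function $\nu=(\ell_2(V_1)+i\ell_2(V_2))\circ f_0$ satisfies $\int_\Omega\Theta(C)\nu^2dx=0$ for all $\Theta$. Hence $\nu(x)^2+\nu(-x)^2\equiv0$. By analyticity, $\nu(-x)\equiv\pm i\nu(x)$ with a fixed sign. Applying this twice gives $\nu\equiv0$, contrary to Lemma 6.4(i). □

## 7. A Closed Solution Branch

The plan is to hold one solution at $f_0$ while the load carries a second solution from the identity to a slightly tilted copy of $f_0$. The two are then joined at a fold.

Suppose that a twist $f$, isotopic to the identity through twists, solves (2.3) with $p=0$. We associate with it the bilinear form on $\mathcal H$
$$
\int_\Omega\big(\nabla h'\cdot W_{FF}(\nabla f)[\nabla h]-h'\cdot Db[h]\big)\,dx, \tag{7.1}
$$
where $Db$ is the derivative of the load with respect to $(\nabla u,u)$. If (7.1) is nondegenerate, then $D_wG$ is injective, and so it is invertible by Lemma 3.1. We call a solution *regular* if $DG$ is surjective with one-dimensional kernel. Near a regular solution, $\mathcal S$ is a curve.

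**Proof of Theorem 6.1.** It remains to prove (iii). We work with $W_1$ in Steps 1–3 and pass to $W$ in Steps 4 and 5.

*Step 1: An isotopy.* We use the belt trick. Describe a twist by a loop $q(\tau)$ of unit quaternions, and define twists $f_s=Q_s(r)x$ as follows.

- For $|s|\le\pi/2$, let $q_s=\exp\big(2\pi\tau(\mathbf k\cos s+\mathbf i\sin s)\big)$. Then $f_s$ is $f_0$ with its axis tilted through the angle $s$.
- For $\pi/2\le s\le2$, replace $\tau$ in $q_{\pi/2}$, by linear interpolation, with a smooth function that equals $0,\frac12,1$ near $\tau=0,\frac12,1$, respectively.
- For $2\le s\le3$, contract the great circle $\exp(\mathbb R\mathbf i)$ to the point $1$ within the unit sphere of $\operatorname{span}\{1,\mathbf i,\mathbf j\}$. Keep the base point and the new parameter fixed.

Thus $f_3$ is the identity. Let $\Gamma$ be the union of the three spheres $\tau=0,\frac12,1$. For $s>0$ we have $q_s\ne\pm q_0$ off $\Gamma$. Therefore
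$$
\nabla f_s(x)\ne\nabla f_0(x)\quad\text{for } s>0,\ x\notin\Gamma. \tag{7.2}
$$
By Lemma 6.2, the force $b_s:=-\operatorname{div}W_{1,F}(\nabla f_s)$ vanishes on a fixed neighborhood of $\Gamma$. It vanishes identically for $|s|\le\pi/2$ and for $s=3$.

Let $\mathcal Q^s$ be the second variation of $W_1$ at $f_s$, and let $\mathcal K^s$ be its kernel. For $|s|\le\pi/2$ these are rotated copies of $\mathcal Q$ and $\mathcal K$.

Choose a smooth radial function $0\le\chi\le1$ that vanishes near $\Gamma$, equals $1$ on the supports of all $b_s$, and is such that $\{\chi<1\}$ has small measure. Put $E(h)=\int_\Omega\chi|h|^2dx$. By the Gårding, Hölder and Sobolev inequalities, there is an $L>0$ such that
$$
\mathcal Q^s+LE\ \text{ is positive definite for }0\le s\le3. \tag{7.3}
$$

*Step 2: A fold.* For small $|s|$ put $z_s=\partial_sf_s$. Then $z_s$ belongs to $\mathcal K^s$, and $z_0=\Phi\circ f_0$. Choose a smooth $\chi_0\ge0$, not identically zero, with support in a small ball on whose closure $\chi=1$ and $z_0\ne0$. Let $h^\parallel$ and $h^\perp$ be the components of $h(x)$ parallel and orthogonal to $z_s(x)$. Define
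$$
B_{s,m}(h)=\int_\Omega\chi_0\big(|h^\perp|^2+m|h^\parallel|^2\big)dx,\qquad \Pi_s(h)=\int_\Omega\chi_0\,h\cdot z_s\,dx.
$$
By Lemma 6.4(ii), $B_{0,0}+\Pi_0^2$ is positive definite on $\mathcal K$. Fix $s_0>0$ so small that $B_{s,m}+\Pi_s^2$ is positive definite on $\mathcal K^s$ for $|s|,|m|\le s_0$. Observe that
$$
B_{s,m}(h,z_s)=m\,\Pi_s(h). \tag{7.4}
$$
It follows that $B_{s_0,s_0}$ is positive definite on $\mathcal K^{s_0}$, and that $B_*:=B_{0,-s_0}$ is nondegenerate with index one on $\mathcal K$. Fix $\varepsilon_1>0$ such that $B_*+\varepsilon H$ has the latter property for $0\le\varepsilon\le\varepsilon_1$.

By Lemma A.2, there is a $\kappa>0$ such that the following forms are nondegenerate for $0<t\le\kappa$:
$$
\begin{aligned}
&\mathcal Q^s+t(B_{s,m}+\Pi_s^2),&&|s|,|m|\le s_0,\\
&\mathcal Q^{s_0}+t\big((1-\mu)E+\mu B_{s_0,s_0}\big),&&0\le\mu\le1,\\
&\mathcal Q+t(B_*+\varepsilon H),&&0\le\varepsilon\le\varepsilon_1.
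\end{aligned} \tag{7.5}
$$
If $h$ lies in the kernel of $\mathcal Q^s+\kappa B_{s,m}$, then testing with $z_s$ and using (7.4) gives $m\Pi_s(h)=0$. The first line of (7.5) then shows that, for $|s|,|m|\le s_0$,
$$
\mathcal Q^s+\kappa B_{s,m}\ \text{ is nondegenerate if }m\ne0,\text{ and has kernel }\mathbb Rz_s\text{ if }m=0. \tag{7.6}
$$

For $x\in\operatorname{supp}\chi_0$ and $y$ near the short arc $\{f_s(x):|s|\le s_0\}$, let $t=t(x,y)$ be the parameter of the nearest point on the curve $s\mapsto f_s(x)$. For $\nu\in\mathbb R$ define
$$
b^\nu(x,y)=-\kappa\chi_0(x)\Big[y-f_t(x)+\big(t(t-s_0)+\nu\big)z_t(x)\Big],
$$
cut off smoothly for $y$ away from the arc.

Under the load $b^\nu(x,f(x))$, the twist $f_s$ is a solution whenever $0\le s\le s_0$ and $\nu=s(s_0-s)$. Its form (7.1) is $\mathcal Q^s+\kappa B_{s,2s-s_0}$. By (7.6), this is nondegenerate except at $s=s_0/2$. At that point $\partial_\nu b^\nu=-\kappa\chi_0z_s$, which is not orthogonal to the kernel $\mathbb Rz_s$. So these solutions form a regular arc in $\nu\ge0$, joining $f_0$ and $f_{s_0}$ at $\nu=0$.

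*Step 3: From the identity to $f_{s_0}$.* Consider the loads
$$
b_s-L\chi\,(f-f_s),
$$
with $s$ decreasing from $3$ to $s_0$. For each of them $f_s$ is a solution, and it is nondegenerate by (7.3).

We next keep the solution $f_{s_0}$ fixed and deform the load to $b^0$. Let $J$ be the generator of rotations about the axis $e$ of $f_{s_0}$:
$$
Jh=e\times h-(\nabla h)(e\times x).
$$
The load $-l\chi\,(f-f_{s_0})-j\chi\,J(f-f_{s_0})$ produces the form
$$
\mathcal Q^{s_0}(h,h')+lE(h,h')+j\int_\Omega\chi\,Jh\cdot h'\,dx. \tag{7.7}
$$
We claim that (7.7) is nondegenerate for all $l,j>0$. The form is invariant under rotations about $e$, so it suffices to consider a complex kernel element with $Jh=iNh$, $N\in\mathbb Z$. If $N=0$, then $h=0$ by Lemma 6.3(i). If $N\neq0$, we test with $\bar h$ and take imaginary parts to get $\chi h=0$. Then the real and imaginary parts of $h$ belong to $\mathcal K^{s_0}$ and vanish on an open set. By analyticity, $h=0$.

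Now move $(l,j)$ along the polygon
$$
(L,0)\to(L,1)\to(\kappa,1)\to(\kappa,0),
$$
and then interpolate linearly to the load $b^0$. The solution $f_{s_0}$ remains nondegenerate throughout, by (7.3), the claim, and the second line of (7.5).

*Step 4: Leaving zero load.* Here the material is $W$. At the identity we turn on the load $-l\chi\,(f-x)$, with $l$ increasing from $0$ to $L$. The identity remains a solution. Its form is positive definite, by strong ellipticity and the Fourier transform.

At $f_0$ we use loads $-\chi_0M(x)(f-f_0)$, where $M$ is smooth and symmetric. Let $\mathcal V$ be the space of the corresponding forms $\int\chi_0\,h\cdot Mh$, restricted to $\mathcal K$. By analyticity, $M=I$ gives a positive-definite form. If all forms in $\mathcal V$ agree at $h_1$ and $h_2$, then $h_1\otimes h_1=h_2\otimes h_2$ on an open set, so that $h_1=\pm h_2$ everywhere. Thus Lemma A.1(ii) applies.

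Together with Lemma 6.5, it gives a path of matrix fields whose forms $P_\mu$, $0\le\mu\le1$, run from $0$ to $B_*/\varepsilon_1$, with $H+P_\mu$ nondegenerate on $\mathcal K$. For small $\delta$, Lemma A.2 shows that every $\mathcal Q+\delta H+\delta P_\mu$ is nondegenerate.

We continue with the forms $\mathcal Q+\delta H+tB_*$, for $\delta/\varepsilon_1\le t\le\kappa$. These are nondegenerate by the third line of (7.5). Finally we interpolate to $b^0$, which does not change the form. In this way $f_0$ remains a nondegenerate solution along a path of loads from $0$ to $b^0$.

*Step 5: Assembly.* For $0\le\lambda\le2$ define two families of loads, $\hat b_1$ and $\hat b_2$.

- On $[0,1]$, $\hat b_1$ runs through the path of Step 4 at the identity, and $\hat b_2$ runs through the path of Step 4 at $f_0$.
- On $[1,2]$, $\hat b_1$ runs through the paths of Step 3, while $\hat b_2=b^0$.

Parametrize each leg so that it is constant near its ends. Then both families are smooth in $\lambda$, vanish near $\lambda=0$, and equal $b^0$ near $\lambda=2$. Both vanish for $x\notin\operatorname{supp}\chi$.

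Let $f_{s(\lambda)}$, with $s(\lambda)\in[s_0,3]$, be the solution associated with $\hat b_1$. By (7.2), there is a $d>0$ such that $|\nabla f_{s(\lambda)}-\nabla f_0|\ge2d$ on $\operatorname{supp}\chi$. Let $\gamma$ be a smooth function on matrices that equals $1$ near the origin and vanishes outside the ball of radius $d$. Define
$$
b=\hat b_2+\gamma\big(\nabla f-\nabla f_{s(\lambda)}(x)\big)\,(\hat b_1-\hat b_2),\qquad 0\le\lambda\le2.
$$
This load agrees with $\hat b_1$ for deformations $C^1$-close to $f_{s(\lambda)}$, and with $\hat b_2$ for deformations $C^1$-close to $f_0$.

For $\lambda\ge2$ put $b=b^{\nu(\lambda)}$, where $\nu$ is smooth, vanishes to infinite order at $\lambda=2$, has $\nu'>0$ for $\lambda>2$, and is unbounded. Extend $b$ to negative $\lambda$ as an even function.

For $\lambda\ge1$ the load is independent of $\delta$. By Steps 2 and 3, the problem for $W_1$ has a compact arc of regular solutions in $\lambda\ge1$. Its ends are the identity and $f_0$ at $\lambda=1$, and $D_wG$ is invertible at both ends.

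As $\delta\to0$, the map $G$ for $W$ converges in $C^1$, near this arc, to the map $G$ for $W_1$. By the implicit function theorem, the arc persists for small $\delta$. Its ends do not move, because the identity and $f_0$ also solve the problem for $W$ at $\lambda=1$.

Step 4 joins both ends to $\lambda=0$ through regular solutions. Reflection in $\lambda$ now gives a simple closed curve of regular solutions containing $(0,0)$. This curve is compact and open in $\mathcal S$, so it equals $\Sigma$. □

## 8. Concluding Remarks

Theorem 6.1 shows that the looping alternative in [5, Theorem 4.1] really occurs, for a material satisfying every constitutive hypothesis of that paper. Thus some restriction on the domain is necessary for unboundedness of the branch. Proposition 5.2 shows that existence for all loads can fail even when all hypotheses of [5] hold. Theorem 5.1 says that such a failure is always visible in the strain itself: it cannot come from the pressure or from higher derivatives alone.

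Several questions are not settled here. The load in Theorem 6.1 belongs to the class of [5], but it is live and non-conservative. We do not know whether a closed branch can occur under dead loading. Nor do we know whether one can occur on a domain diffeomorphic to a ball. Such an example would answer, in the incompressible setting, a uniqueness question of Ball [2, Problem 8]. Finally, we have not decided whether (5.1) can be dropped on star-shaped domains, or whether alternative (c) can be eliminated.

## Appendix

The second part of the following lemma is a version of the non-crossing rule of von Neumann and Wigner [15].

**Lemma A.1.** *Let $\mathcal V$ be a linear space of quadratic forms on a real vector space $\mathcal K$ of finite dimension at least two. Suppose that $\mathcal V$ contains a positive-definite form $q_0$, which we use as the inner product.*

(i) *If there is no plane on which all forms in $\mathcal V$ are multiples of $q_0$, then $\mathcal V$ contains a nondegenerate form of index one.*

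(ii) *Suppose that for any linearly independent $V_1,V_2$ there is a $q\in\mathcal V$ with $q(V_1)\ne q(V_2)$. Then, for any quadratic form $H$, the nondegenerate forms of index one in $H+\mathcal V$ make up a path-connected set.*

**Proof.** (i) Choose $q\in\mathcal V$ whose least eigenvalue has the smallest possible multiplicity. If this multiplicity exceeded one, we could lower it by adding a small multiple of a form that is not scalar on the eigenspace. So the least eigenvalue is simple. Now subtract a multiple of $q_0$ to place zero between the first two eigenvalues.

(ii) The set $\mathcal D\subset H+\mathcal V$ of forms whose least eigenvalue is multiple is closed and semialgebraic. Suppose that it has codimension at most one. Then it contains a piece of smooth hypersurface on which the multiplicity is constant. Differentiating along the hypersurface shows that every tangent direction is scalar on the eigenspace.

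Hence, on a plane in that eigenspace, the trace-free parts of the forms in $\mathcal V$ are all multiples of a single trace-free form. Such a form vanishes on both vectors of some orthonormal basis $V_1,V_2$ of the plane. Then $q(V_1)=q(V_2)$ for all $q\in\mathcal V$, contrary to hypothesis.

So $\mathcal D$ has codimension at least two, and its complement is path-connected. Join two given forms of index one by a path in the complement. Then subtract a continuously varying multiple of $q_0$, vanishing at the ends, that keeps zero between the first two eigenvalues. □

**Lemma A.2.** *Let $\mathcal Q$ be a bounded symmetric form on a Hilbert space, whose associated operator is Fredholm with kernel $\mathcal K$. Let $\mathcal B$ be a compact family of bounded bilinear forms, each nondegenerate on $\mathcal K$. Then there is a $t_0>0$ such that $\mathcal Q+tB$ is nondegenerate for all $B\in\mathcal B$ and $0<t\le t_0$.*

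**Proof.** For small $t$, the block of $\mathcal Q+tB$ on $\mathcal K^\perp$ is uniformly invertible. Its Schur complement on $\mathcal K$ is $tB|_{\mathcal K}+O(t^2)$, uniformly in $B$. □
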